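\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\veps}{\varepsilon}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caI}{\mathcal{I}}
\newcommand{\caK}{\mathcal{K}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caP}{\mathcal{P}}
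\newcommand{\caR}{\mathcal{R}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\begin{center}
{\Large\bfseries Pinning and multipole asymptotics of striped phases\\[1mm] up to the zigzag boundary}\\[3mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
\noindent
We show that every weak localized inhomogeneity pins stripes in the Swift--Hohenberg equation on $\R^n$, $n\geq2$, with no non-degeneracy condition. Diffusively stable stripes have at least two pinned states. At the zigzag boundary, the inhomogeneity selects the orientation as well as the phase, and there are at least $n+1$ pinned states. In both cases we identify the leading farfield deformation and prove an expansion to every order allowed by the decay of the inhomogeneity. This strengthens a theorem of Scheel and Wu, who obtained the leading term for non-degenerate pinning of diffusively stable stripes. The proof extracts nonlinear cancellations from the stress tensor, inverts the linearization in anisotropic Kondratiev spaces, and ends with a variational problem on the compact manifold of stripes.
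\end{abstract}

\section{Introduction}

Convection rolls, wrinkles, and lamellar phases all break the Euclidean symmetry of the medium in which they form. In an ideal medium, such stripes can be shifted and rotated at no cost. An impurity removes this freedom, and one would like to know which stripes survive and how they are bent far from the impurity. A standard model for these questions is the Swift--Hohenberg equation with a localized inhomogeneity,
\begin{equation}\label{e:sh}
u_t=-F(u)+\veps g(x),\qquad F(u):=(1+\Delta)^2u-\mu u+u^3,\qquad x\in\R^n .
\end{equation}
The spectrum of the linearization at a stripe is continuous up to the origin, so that regular perturbation theory does not apply.

The one-dimensional problem was solved in \cite{JSW}, and phase selection in the planar Ginzburg--Landau equation was found in \cite{JS}. The work closest to ours is that of Scheel and Wu \cite{SW}. For $n=2,3$ and diffusively stable stripes, they show that each simple zero of a Melnikov function gives a stationary solution whose phase is a dipole field to leading order. They raise two further problems: to find higher-order farfield corrections, and to treat the zigzag-critical wavenumber. This wavenumber is of particular interest, since it minimizes the energy among stripes and is the one selected by grain boundaries \cite{LS}. Transverse diffusion vanishes there, and the effective medium is a smectic. Temporal stability of zigzag-critical stripes was proved in \cite{CHOW}, and inclusions in smectics have been studied in the physics literature; see for instance \cite{ST}. Expansions to all orders are known for defects in stable atomistic lattices \cite{BHO}.

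We address both problems, and we remove the assumptions that the zero be simple and that $n\leq3$. The zigzag boundary brings a new effect. A net torque would now dominate the dipole field, so that the stripes have to turn until the torque vanishes. Phase and orientation together range over a compact manifold, a Klein bottle when $n=2$, whose topology forces the existence of pinned states.

Several of our tools are borrowed. The splitting into an envelope of the translational mode and a better localized remainder, measured in Kondratiev spaces, comes from \cite{SW} and uses mode filters as in \cite{Sch}. The estimates for the effective operator are of the type found in \cite{McO,Hile}. Alternating between multipoles and nonlinear correctors is the strategy of \cite{BHO}, and the last step is a variational Lyapunov--Schmidt reduction in the spirit of \cite{AM}. The main new ingredients are the divergence structure in Lemma \ref{l:struct}, the preconditioner \eqref{e:J} that makes it usable in a fixed point argument, and a reduced energy on the manifold of stripes.

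\paragraph{Setup and main results.}
Let $n\geq2$ and write $x=(x_1,y)$, $y=(x_2,\dots,x_n)$. Let $u_*(x_1)$ be an even, nonconstant solution of $F(u_*)=0$ with minimal period $\ell$. Throughout, ``periodic'' means $\ell$-periodic in $x_1$ and independent of $y$, and $\langle\cdot\rangle$ is the mean over a period. Set
\[
p=u_*',\qquad \kappa=\langle p^2\rangle,\qquad A=F'(u_*).
\]
The Bloch operators of $A$ act on periodic functions by
\[
A(\nu)=\big(1+(\partial_1+\rmi\nu_1)^2-|\nu_\perp|^2\big)^2-\mu+3u_*^2,\qquad \nu=(\nu_1,\nu_\perp)\in[-\tfrac\pi\ell,\tfrac\pi\ell]\times\R^{n-1}.
\]
For $m\in\{1,2\}$, let $|x|_m=(x_1^2+|y|^{2m})^{1/2m}$.

\begin{hypothesis}[Diffusive or zigzag-critical stripes]\label{h:1}
The operator $A(\nu)$ is invertible for $\nu\neq0$, and $p$ spans the kernel of $A(0)$. For some $m\in\{1,2\}$ and $d_1,d_2>0$, the continuation of the zero eigenvalue satisfies
\[
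\lambda(\nu)=\lambda_0(\nu)+O(|\nu|_m^{2m+2}),\qquad \lambda_0(\nu)=d_1\nu_1^2+d_2|\nu_\perp|^{2m}.
\]
\end{hypothesis}

The case $m=1$ is the setting of \cite{SW}, and $m=2$ is the zigzag boundary. Both occur for all small $\mu>0$; see Remark \ref{r:hyp}.

The natural dilations are $(x_1,y)\mapsto(t^mx_1,ty)$, and homogeneity and degree always refer to these. Accordingly, we put
\[
[\alpha]=m\alpha_1+\alpha_2+\dots+\alpha_n,\qquad Q=n-1+m,\qquad \rho(x)=(1+|x|_m^{2m})^{1/2m}.
\]
A function is \emph{log-homogeneous of degree $d$} if it is a finite sum $\sum_j\Phi_j\log^j|x|_m$, with each $\Phi_j$ smooth on $\R^n\setminus\{0\}$ and homogeneous of degree $d$. Let $H^t_\beta=\rho^{-\beta}H^t(\R^n)$ and $L^2_\beta=H^0_\beta$. Let $s\geq0$ be the least integer with $s+2>n/2$, so that $s=0$ for $n=2,3$. A phase $\theta$ and a remainder $v$ are measured in the space $X_\beta$ with norm
\[
\|(\theta,v)\|_{X_\beta}=\sum_{[\alpha]\leq m}\|\partial^\alpha\theta\|_{H^{s+6}_{\beta-m+[\alpha]}}+\|v\|_{H^{s+4}_\beta}.
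\]

The stripes among which the impurity selects form the manifold
\[
\Sigma=\{u_*(x_1+a)\}\cong S^1\quad(m=1),\qquad
\Sigma=\{u_*(\omega\cdot x+a):|\omega|=1\}\cong (S^{n-1}\times\R/\ell\Z)/{\pm}\quad(m=2).
\]
A \emph{frame} for $\sigma\in\Sigma$ is a map $\tau(x)=\Omega(x_1-a,y)$ with $\sigma\circ\tau=u_*$, where $|a|<\ell$, $\Omega$ is orthogonal, and $\Omega=\mathrm{id}$ if $m=1$. The \emph{pinning potential} is
\[
V(\sigma)=\int_{\R^n}g\,\sigma\rmd x,\qquad\sigma\in\Sigma.
\]

Finally, let $[\alpha]=m$. We write $\partial^\alpha G$ for the inverse Fourier transform of $(\rmi\nu)^\alpha/\lambda_0$. This derivative of the effective Green's function is homogeneous of degree $1-n$. We write $H_\alpha=x^\alpha p+e_\alpha$ for the unique solution of $AH_\alpha=0$ with $e_\alpha$ periodic and $\langle e_\alpha p\rangle=0$; it is constructed in Section \ref{s:3}. Fix a radial cutoff $\chi\in C_0^\infty(\R^n,[0,1])$ that equals $1$ near the origin.

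\begin{theorem}[Pinning and farfield expansion]\label{t:main}
Let $n\geq2$ and assume Hypothesis \ref{h:1}. Let $\gamma>m+Q/2$, let $r\geq1$ be an integer, and suppose that $(1+|x|^2)^{(\gamma+(m-1)r)/2}g\in H^{s+r}(\R^n)$. Fix $\beta_1\in(Q/2,Q/2+1)$ with $\beta_1\leq\gamma-m$. Then for all small $\veps\neq0$ there are a set $\Sigma_\veps\subset\Sigma$ and stationary solutions $u_\sigma$ of \eqref{e:sh}, $\sigma\in\Sigma_\veps$, with $u_\sigma-\sigma\to0$ as $|x|\to\infty$, such that the following hold.
\begin{enumerate}
\item \emph{Pinning.} The set $\Sigma_\veps$ has at least two elements if $m=1$, and at least $n+1$ elements if $m=2$.
\item \emph{Leading order.} In any frame $\tau$ for $\sigma\in\Sigma_\veps$, we have $u_\sigma\circ\tau=u_*(x_1+\theta)+v$, where
\begin{equation}\label{e:dip}
\theta=\Theta+\theta_{\rm rem},\qquad v=\sum_{[\alpha]=m}\frac{e_\alpha}{\alpha!}\,\partial^\alpha\Theta+v_{\rm rem},\qquad
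\Theta=(1-\chi)\sum_{[\alpha]=m}c_\alpha\partial^\alpha G,
\end{equation}
and, uniformly in $\sigma$ and $\tau$,
\[
c_\alpha=\veps\,\frac{(-1)^{|\alpha|}}{\alpha!\,\kappa}\int_{\R^n}H_\alpha\,(g\circ\tau)\rmd x+O(\veps^2),\qquad
\|(\theta_{\rm rem},v_{\rm rem})\|_{X_{\beta_1}}=O(\veps).
\]
\item \emph{All orders.} For every $\beta\in(Q/2,\gamma-m]$ with $\beta-Q/2\notin\Z$, there are finite sums such that
\[
\Big(\theta-\Theta-(1-\chi)\sum_j\Phi_j,\ \ v-(1-\chi)\sum_jb_j(x_1)\Psi_j\Big)\in X_\beta .
\]
Here the $b_j$ are smooth and periodic, and $\Phi_j$, $\Psi_j$ are log-homogeneous of integer degrees at most $-n$ and $-Q$, respectively.
\item \emph{Location.} As $\veps\to0$, the sets $\Sigma_\veps$ accumulate only at critical points of $V$. Near a non-degenerate critical point $\sigma_0$, and for small $\veps$, the set $\Sigma_\veps$ is a single point $\sigma(\veps)=\sigma_0+O(\veps)$. Along this branch, $\sigma$, $c_\alpha$, and $(\theta_{\rm rem},v_{\rm rem})$ are of class $C^r$ in $\veps$, in frames depending smoothly on $\sigma$.
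\end{enumerate}
\end{theorem}

For a Schwartz function $g$, part (iii) is a complete pointwise asymptotic series.

\begin{remark}[The diffusive case]
Let $m=1$ and $n=2,3$. Then $V'$ is the Melnikov function of \cite{SW}. The main theorem there assumes a simple zero of $V'$ and $g\in H^2_\gamma$ with $1+n/2<\gamma<2+n/2$. Up to the normalization of $G$, it corresponds to (ii) and (iv) with $\beta_1=\gamma-1$; see Remark \ref{r:smooth} for smoothness in $\veps$. The wavenumber modulation in \cite{SW} appears here as the explicit term in $v$. Theorem \ref{t:main} applies to every $g\in H^1_\gamma$, even if $V$ vanishes identically.
\end{remark}

\begin{remark}[Parabolic wakes]
For $m=2$ and $D=\sqrt{d_2/d_1}$, Fourier transform in $y$ gives the kernel familiar from smectics,
\[
\partial_1G=-\frac{\operatorname{sign}x_1}{2d_1}\,(4\pi D|x_1|)^{-\frac{n-1}2}\,\rme^{-|y|^2/(4D|x_1|)}.
\]
In the plane, this field decays only like $|x_1|^{-1/2}$. By (ii), the linear problem nevertheless predicts the far field, which is the subcriticality asked about in \cite{SW}.
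\end{remark}

\paragraph{Outline.}
Section \ref{s:2} treats the effective operator and Section \ref{s:3} the linearization at stripes. In Section \ref{s:4} we solve the nonlinear problem for forcings in a manifold of finite codimension and expand the solutions. Section \ref{s:5} moves the stripes so that $\veps g$ lies on this manifold. Section \ref{s:6} lists some open questions.

\section{The effective operator in anisotropic Kondratiev spaces}\label{s:2}

We use freely that $|\partial^\alpha\rho^\beta|\leq C\rho^{\beta-[\alpha]}$, that $\rho(x+x')\leq\rho(x)+|x'|_m$, and that $\{\rho\leq R\}$ has volume $O(R^Q)$. In particular, $L^2_\beta\subset L^1$ for $\beta>Q/2$. We set $\chi_R(x)=\chi(x_1/R^m,y/R)$.

\subsection{Homogeneous functions and the Green's function}

We first recall a standard fact.

\begin{lemma}\label{l:ft}
Let $\Phi$ be log-homogeneous of degree $d$. There is a log-homogeneous $\Psi$ of degree $-Q-d$ such that, on $\R^n\setminus\{0\}$, the Fourier transform of $(1-\chi)\Phi$ is $\Psi$ plus an entire function. This transform and all its derivatives decay rapidly at infinity. If $d>-Q$, then so do $\widehat{\chi\Phi}-\Psi$ and its derivatives.
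\end{lemma}
\begin{proof}
Let $\caE=mx_1\partial_1+y\cdot\nabla_y$. Log-homogeneity means that a power of $\caE-d$ annihilates $\Phi$. The finite part at $t=0$ of the meromorphic family $|x|_m^t\Phi$ is a tempered extension of $\Phi$ with the same property; compare \cite[\S3.2]{Hor}. Its transform $\Psi$ is annihilated by a power of $\caE+Q+d$. Now split the extension using $\chi$. The compactly supported part has an entire transform, and all sufficiently high derivatives of $x^\alpha(1-\chi)\Phi$ are integrable.
\end{proof}

The eigenvalue $\lambda$ is analytic in $(\nu_1,|\nu_\perp|^2)$ and, by complex conjugation, even in $\nu_1$. Choose radial cutoffs $\zeta,\tilde\zeta$, supported in a small ball on which $\lambda$ is simple and $\lambda\geq\lambda_0/2$, with $\zeta=1$ near $0$ and $\tilde\zeta=1$ on $\operatorname{supp}\zeta$. Define
\[
\Gamma(x)=(2\pi)^{-n}\int\big(\cos(\nu\cdot x)-\iota\big)\frac{\tilde\zeta(\nu)}{\lambda(\nu)}\rmd\nu,
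\]
where $\iota=1$ if $Q\leq2m$ and $\iota=0$ otherwise. The integral converges since $Q>2m-2$.

\begin{lemma}\label{l:green}
We have $|\partial^\alpha\Gamma|\leq C_\alpha\rho^{2m-Q-[\alpha]}$, unless $\alpha=0$ and $Q=2m$. In that case,
\begin{equation}\label{e:log}
|\Gamma(x)-\Gamma(x')|\leq C\big(1+|\log(\rho(x)/\rho(x'))|\big).
\end{equation}
For $[\alpha]=m$ and all $\alpha'$, we have $\big|\partial^{\alpha'}\big(\partial^\alpha\Gamma-(1-\chi)\partial^\alpha G\big)\big|\leq C\rho^{-1-n-[\alpha']}$.
\end{lemma}
\begin{proof}
Decompose the integral smoothly into shells $|\nu|_m\sim2^{-l}$, and note that $|\partial^\alpha\lambda^{-1}|\leq C|\nu|_m^{-2m-[\alpha]}$. If $\alpha\neq0$ or $\iota=0$, scaling shows that the $l$-th shell contributes at most $C_N2^{l(2m-Q-[\alpha])}(1+2^{-l}\rho)^{-N}$ to $\partial^\alpha\Gamma$. For $[\alpha]>2m-Q$, this sums to the stated bound. The only other case with $\alpha\neq0$ is $m=n=2$, $\alpha=(0,1)$. There the factor $\sin(\nu\cdot x)$ gains $2^{-l}\rho$ when $2^l>\rho$, and the sum is bounded. The remaining bounds for $\alpha=0$ follow by integration. For the last claim, apply the same argument to $\tilde\zeta\nu^\alpha(\lambda^{-1}-\lambda_0^{-1})$, which is two orders smaller, and apply Lemma \ref{l:ft} to $(1-\tilde\zeta)\nu^\alpha/\lambda_0$.
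\end{proof}

\subsection{Multipole expansion for sources in divergence form}

Let $N_\beta$ be the Banach space of distributions
\[
f=\sum_{[\alpha]\leq m}\partial^\alpha f_\alpha,\qquad f_\alpha\in L^2_{\beta+m-[\alpha]},
\]
with the quotient norm. If $q$ is smooth and $|\partial^\alpha q|\leq C\rho^{d-[\alpha]}$ for some $d<\beta+m-Q/2$, dominated convergence gives a pairing that does not depend on the representation,
\[
f[q]:=\lim_{R\to\infty}f(\chi_Rq)=\sum_\alpha(-1)^{|\alpha|}\int f_\alpha\,\partial^\alpha q\rmd x .
\]
Since $2m-Q\leq m-1$, this defines $\Gamma*f(x)=f[\Gamma(x-\cdot)]$ for $\beta>Q/2-1$. We call $\beta$ \emph{admissible} if $\beta>Q/2-1$ and $\beta-Q/2\notin\Z$.

\begin{proposition}\label{p:scalar}
Let $\beta$ be admissible, $d=\lfloor\beta+m-Q/2\rfloor$, and $f\in N_\beta$. Then
\[
\vartheta=\Gamma*f-\sum_{[\alpha]\leq d}\frac{(-1)^{|\alpha|}}{\alpha!}f[x^\alpha]\,\partial^\alpha\Gamma
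\]
satisfies $\|\partial^{\alpha'}\vartheta\|_{L^2_{\beta-m+j}}\leq C_{\alpha'}\|f\|_{N_\beta}$ for every $\alpha'$, where $j=\min([\alpha'],m)$.
\end{proposition}
\begin{proof}
Note that $d\geq m-1\geq2m-Q$. We have $\vartheta(x)=f[\caK(x,\cdot)]$ with
\[
\caK(x,x')=\Gamma(x-x')-\sum_{[\alpha]\leq d}\frac{(-x')^\alpha}{\alpha!}\partial^\alpha\Gamma(x).
\]
Write $\rho=\rho(x)$, $\rho'=\rho(x')$, and $\eta=\beta+m-Q/2-d\in(0,1)$. We need to show that, for $[\alpha]\leq m$, the kernel
\[
k=\rho^{\beta-m+j}\,\big(\partial_x^{\alpha'}\partial_{x'}^\alpha\caK\big)\,(\rho')^{-\beta-m+[\alpha]}
\]
is bounded on $L^2$. Split both variables into dyadic shells.

Where $\rho'\ll\rho$, Taylor's formula, rescaled to $\rho=1$, bounds $|\partial_x^{\alpha'}\partial_{x'}^\alpha\caK|$ by $C(\rho')^{d+1-[\alpha]}\rho^{2m-Q-d-1-j}$. Hence
\[
|k|\leq C(\rho\rho')^{-Q/2}(\rho'/\rho)^{1-\eta}.
\]
Where $\rho'\gg\rho$, we estimate the terms of $\caK$ separately, except that we use \eqref{e:log} for $\Gamma(x-x')-\Gamma(x)$ if $Q=2m$. This gives the bound $C(\rho')^{d-[\alpha]}\rho^{2m-Q-d-j}\log(\rho'/\rho)$, so that
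\[
|k|\leq C(\rho\rho')^{-Q/2}(\rho/\rho')^{\eta}\log(\rho'/\rho).
\]
Both parts are bounded by Schur's test with the function $\rho^{-Q/2}$.

It remains to bound the blocks $\rho\sim\rho'\sim R$ uniformly in $R$. There the weights contribute $R^{j+[\alpha]-2m}$. If $Q=2m$, we first subtract from $\Gamma$ its value at a point of the shell, which does not change $\caK$. The Taylor terms then contribute $O(R^{-Q})$ to $k$, on a shell of volume $O(R^Q)$. If $[\alpha]+[\alpha']<2m$, the $L^1$-norm of $\partial^{\alpha+\alpha'}\Gamma$ on $\{\rho\leq CR\}$ is $O(R^{2m-[\alpha]-[\alpha']})$, and Young's inequality applies. Otherwise $\partial^{\alpha+\alpha'}\Gamma$ has a bounded Fourier transform, and $R^{j+[\alpha]-2m}\leq1$.
\end{proof}

\section{Inverting the linearization at stripes}\label{s:3}

\subsection{Bloch waves and mode filters}

\begin{remark}[Validity of Hypothesis \ref{h:1}]\label{r:hyp}
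For $m=1$ and small $\mu$, see \cite{Mie,SW}. For $m=2$ we use the following facts from \cite{Mie} and \cite[\S1 and Prop.~2.1]{CHOW}. For small $\mu>0$ there are a wavenumber $k=2\pi/\ell=1+O(\mu^2)$ and an even stripe $u_*=\sqrt{4\mu/3}\cos kx_1+O(\mu^{3/2})$ with $u_*(\cdot+\ell/2)=-u_*$, for which the zero eigenvalue of $A(0)$ is simple and $\lambda$ has the required expansion. The dimension is immaterial, since $A(\nu)$ depends only on $\nu_1$ and $t=|\nu_\perp|^2$.

We check invertibility for $\nu\neq0$, which is clear if $t>3$. The potential $3u_*^2-\mu=\mu+2\mu\cos2kx_1+O(\mu^2)$ couples only modes $\rme^{\rmi jkx_1}$ with $j$ of equal parity. Eliminate the modes $|j|\geq2$, on which $A(\nu)$ is uniformly positive. For $j=0$ there remains a scalar that is at least $\mu-O(\mu^2)$. For $j=\pm1$ there remains the matrix
\[
\begin{pmatrix}a_+^2+\mu&\mu\\ \mu&a_-^2+\mu\end{pmatrix}+O(\mu^2),\qquad a_\pm=t+\nu_1^2\pm2k\nu_1,
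\]
with determinant $\mu(a_+^2+a_-^2)+a_+^2a_-^2+\mu^2w(\nu_1,t)$, where $w$ is bounded in $C^2$ for $t\leq3$, uniformly in $\mu$. Near the origin the determinant is $O(\lambda)=O(\nu_1^2+t^2)$. Thus $w$ and $\nabla w$ vanish there, and $|w|\leq C(\nu_1^2+t^2)$. Since $a_+^2+a_-^2\geq2(\nu_1^2+t^2)$, the determinant is positive for $\nu\neq0$ and small $\mu$.
\end{remark}

Let $e(\nu;x_1)$ be the eigenfunction for $\lambda(\nu)$, normalized by $\langle|e|^2\rangle=\kappa$ and $\langle ep\rangle>0$. It is smooth in $(\nu_1,|\nu_\perp|^2)$, and $e(0)=p$. Define
\[
E\theta(x)=\int\mathsf k(x_1,x')\theta(x-x')\rmd x',\qquad
\mathsf k(x_1,x')=(2\pi)^{-n}\int\zeta(\nu)e(\nu;x_1)\rme^{\rmi\nu\cdot x'}\rmd\nu .
\]
The kernel is real, smooth, periodic in $x_1$, and of Schwartz class in $x'$. It satisfies $\int\mathsf k\rmd x'=p$ and $\int y'\mathsf k\rmd x'=0$. Expanding $\theta(x-x')$ with integral remainder, to first order in $x_1'$ and to order $m$ in $y'$, we find
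\begin{equation}\label{e:E}
E=p+\sum_{[\alpha]=m}E_\alpha\partial^\alpha,\qquad E^*=p+\sum_{[\alpha]=m}(-\partial)^\alpha E_\alpha^* .
\end{equation}
The $E_\alpha$ are superpositions of translations with smooth periodic coefficients and rapidly decaying weights. They and their adjoints are therefore bounded on every $H^t_\beta$.

Let $\Lambda$ be the Fourier multiplier with symbol $\tilde\zeta\lambda$. Then $AE=E\Lambda$. For $[\alpha]=m$, it follows that $H_\alpha:=Ex^\alpha=x^\alpha p+e_\alpha$ solves $AH_\alpha=0$, with $e_\alpha=\alpha!E_\alpha1=(-\rmi\partial_\nu)^\alpha e(0)$. Also $\langle e_\alpha p\rangle=0$, because $\langle ep\rangle=\kappa-\frac12\langle|e-p|^2\rangle$.

The Bloch symbol of $\kappa^{-1}EE^*$ is $\zeta^2\pi(\nu)$, where $\pi(\nu)$ is the orthogonal projection onto $e(\nu)$. Let $\caR$ be the operator with Bloch symbol $A(\nu)^{-1}(1-\zeta^2\pi(\nu))$. This symbol is smooth, also at $\nu=0$, and equals $A(\nu)^{-1}$ outside $\operatorname{supp}\zeta$. By ellipticity, it and all its $\nu$-derivatives define bounded operators $H^s\to H^{s+4}$. The derivatives are the symbols of iterated commutators with the coordinates. By interpolation,
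\begin{equation}\label{e:R}
\caR:H^s_\beta\to H^{s+4}_\beta\ \text{ is bounded for }\beta\geq0,\qquad A\caR=1-\kappa^{-1}EE^* .
\end{equation}

\subsection{The solution operator}

Let $\caP$ be the space of polynomials of degree less than $m$. It consists of the constants if $m=1$ and of the affine functions of $y$ if $m=2$. For $\beta>Q/2-1$, define the Banach spaces
\[
Y_\beta=\{f\in H^s_\beta: pf\in N_\beta\},\qquad Y^0_\beta=\{f\in Y_\beta:(pf)[q]=0\text{ for all }q\in\caP\}.
\]
Note that $H^s_{\beta+m}\subset Y_\beta$. The form $\int\chi p^2qq'$ is positive definite on $\caP$, so that $\chi p\caP$ is a complement of $Y^0_\beta$. Let $\Pi$ be the associated projection onto $Y^0_\beta$; it does not depend on $\beta$. We set
\[
Kf=(\theta,v),\qquad\theta=\kappa^{-1}\Gamma*E^*f,\qquad v=(E-p)\theta+\caR f,
\]
and introduce the multipoles $z_\alpha=(\partial^\alpha\Gamma,(E-p)\partial^\alpha\Gamma)$ for $[\alpha]\geq m$. They belong to $X_\beta$ for all $\beta<Q/2$.

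\begin{proposition}\label{p:lin}
Let $\beta$ be admissible and $f\in Y^0_\beta$. Then $A(p\theta+v)=f$, and
\[
\Big\|Kf-\sum_{m\leq[\alpha]<\beta+m-Q/2}c_\alpha(f)z_\alpha\Big\|_{X_\beta}\leq C\|f\|_{Y_\beta},\qquad
c_\alpha(f)=\frac{(-1)^{|\alpha|}}{\alpha!\,\kappa}(E^*f)[x^\alpha].
\]
These $c_\alpha$ are bounded on $Y_\beta$. For $\beta<Q/2$ the sum is empty.
\end{proposition}
\begin{proof}
By \eqref{e:E}, $E^*:Y_\beta\to N_\beta$ is bounded, and $(E^*f)[q]=(pf)[q]=0$ for $q\in\caP$. Proposition \ref{p:scalar} gives the estimate for $\theta$, and the estimate for $v$ follows from \eqref{e:E} and \eqref{e:R}. Since $\widehat{\Lambda\Gamma}=\tilde\zeta^2$, we have $AE\theta=\kappa^{-1}EE^*f$. Adding $A\caR f$ gives $f$.
\end{proof}

\subsection{Preservation of asymptotic expansions}

Let $\caA$ be the class of functions that, for every $N$, agree modulo $H^N_N$ with a finite sum of terms $b(x_1)(1-\chi)\Phi$. Here $b$ is smooth and periodic, and $\Phi$ is log-homogeneous of integer degree, bounded above independently of $N$. We call such a function \emph{slow} if all $b$ can be taken constant.

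Collect the terms of highest degree $d$, using orthonormal periodic coefficients. If they do not cancel, averaging in $x_1$ shows that their $L^2$-norm on $\{R\leq\rho\leq2R\}$ is at least $cR^{d+Q/2}$ for large $R$. Hence
\begin{equation}\label{e:deg}
\text{an element of $\caA\cap L^2_\beta$ contains only terms of degree less than $-\beta-Q/2$.}
\end{equation}
The class $\caA$ is an algebra and is closed under differentiation. By Taylor's formula, it is invariant under $E$ and under the average
\[
Sf(x)=\frac1\ell\int_0^\ell f(x_1+t,y)\rmd t,
\]
and it contains $u_*(x_1+\theta)$ whenever $\theta\in\caA$ has only terms of negative degree.

\begin{lemma}\label{l:exp}
Let $f\in\caA\cap Y^0_\beta$ with $\beta>Q/2$. Then both components of $Kf$ lie in $\caA$, and the first is slow with degrees at most $1-n$. The same holds for each $z_\alpha$.
\end{lemma}
\begin{proof}
By \eqref{e:deg}, the terms $b\varphi$ of $f$, with $\varphi=(1-\chi)\Phi$, are integrable. For $T\in\{E^*,\caR\}$, the Bloch representation gives
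\[
T(b\varphi)(x)=(2\pi)^{-n}\int\rme^{\rmi\nu\cdot x}b_\nu(x_1)\widehat\varphi(\nu)\rmd\nu ,
\]
where $b_\nu$ is periodic and smooth in $(\nu,x_1)$, with polynomially bounded derivatives. Expand $b_\nu$ at $\nu=0$. The Taylor polynomial produces periodic multiples of derivatives of $\varphi$. By Lemma \ref{l:ft}, the remainder times $\widehat\varphi$ decays rapidly and has as many derivatives as we wish, so that it contributes an element of $H^N_N$. Thus $\caR f,E^*f\in\caA$. Moreover, $\tilde f:=E^*f$ is slow, since in this case $b_\nu=\zeta(\nu)\langle b\,\overline{e(\nu)}\rangle$ is constant in $x_1$ for small $\nu$.

Test $\tilde f\in N_\beta$ with $\varphi_0(x_1/R^m,y/R)$, where $\varphi_0\in C_0^\infty(\R^n\setminus\{0\})$. The result is $O(R^{Q/2-\beta-m})$. A leading term of degree $d$ contributes $R^{Q+d}$ times a polynomial in $\log R$, which is nonzero for suitable $\varphi_0$. Hence all terms of $\tilde f$ have degree less than $-Q-m$. By Lemma \ref{l:ft}, the Fourier transform of $\tilde f$ is a finite sum of log-homogeneous terms of degree greater than $m$, plus a function of arbitrarily high smoothness. It is $O(|\nu|_m^m)$, since the moments against $\caP$ vanish.

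Now $\kappa\widehat\theta$ is this transform times $\tilde\zeta/\lambda$. Expand the smooth part and $\lambda$ in Taylor series, and use $\lambda^{-1}=\sum_j(\lambda_0-\lambda)^j\lambda_0^{-j-1}$. We obtain $\tilde\zeta$ times a finite sum of log-homogeneous terms of degree at least $-m>-Q$, plus a compactly supported remainder of arbitrarily high smoothness. By Lemma \ref{l:ft}, $\theta$ is slow with degrees at most $m-Q=1-n$. Then $v\in\caA$ as well. The same argument applies to $\widehat{\partial^\alpha\Gamma}=(\rmi\nu)^\alpha\tilde\zeta/\lambda$.
\end{proof}

\section{Phase modulation and the nonlinear problem}\label{s:4}

For $z=(\theta,v)$ we write
\[
\psi=x_1+\theta,\qquad u=u[z]=u_*(\psi)+v,\qquad P=(1+\Delta)u,\qquad P_*=u_*+u_*''.
\]
Our basic weight is $\beta_0=Q/2-\frac18$. It is admissible, and $\beta_0-m+1\geq\frac38$.

\subsection{Cancellations from the stress tensor}

Translation invariance gives the following identity, which one can also check by differentiating:
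\begin{equation}\label{e:noether}
\partial_iu\,F(u)=\sum_k\partial_kT_{ik},\qquad
T_{ik}=\partial_iu\,\partial_kP-P\,\partial_i\partial_ku+\delta_{ik}\Big(\frac{P^2}2-\frac{\mu u^2}2+\frac{u^4}4\Big).
\end{equation}
A \emph{factor} is either a derivative $\partial^\alpha\theta$ with $0<|\alpha|\leq4$, to which we assign the order $\min([\alpha],m)$, or a derivative $\partial^\alpha v$ with $|\alpha|\leq4$, to which we assign the order $m$. Let $\caO_j$ denote finite sums of terms $b(\psi)\times(\text{product of factors})$ of total order at least $j$, with $b$ periodic and real analytic. In every product below, at most one factor carries more than two derivatives of $v$.

\begin{lemma}\label{l:struct}
We have $F(u)\in\caO_m$, $T_{11}\in\mathrm{const}+\caO_m$, and
\[
\partial_1u\,F(u)=\sum_{0<[\alpha]\leq m}\partial^\alpha Z_\alpha,\qquad Z_\alpha\in\caO_{2m-[\alpha]}.
\]
\end{lemma}
\begin{proof}
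Differentiation does not lower the order, and the chain rule gives
\[
\partial_1b(\psi)\in b'(\psi)+\caO_m,\qquad\nabla_yb(\psi)\in\caO_1,\qquad\nabla_y^2b(\psi)\in\caO_m .
\]
Therefore $\partial_1u=p(\psi)+U_1$ and $P=P_*(\psi)+U_2$ with $U_1,U_2\in\caO_m$. Likewise, $F(u)$ and $T_{11}$ agree modulo $\caO_m$ with their values for $u_*$, evaluated at $\psi$. These values are zero and, by \eqref{e:noether}, a constant. For $j\geq2$ we have $T_{1j}\in\caO_1$, which finishes the case $m=1$.

Let $m=2$ and $j\geq2$. With $b_0=pP_*'-P_*p'$, we find
\[
T_{1j}\in b_0(\psi)\partial_j\theta+\partial_j\big(p(\psi)U_2-P_*(\psi)U_1\big)+\caO_3 .
\]
The last two terms contribute $\partial_j^2\caO_2+\partial_j\caO_3$ to $\partial_jT_{1j}$, as required. For the first term, note that the derivative of $A(\nu)$ with respect to $|\nu_\perp|^2$ at $\nu=0$ is $-2(1+\partial_1^2)$. The corresponding derivative of $\lambda$ is thus $-2\langle pP_*'\rangle/\kappa=-\langle b_0\rangle/\kappa$, and it vanishes because $m=2$. Hence $b_0=b_1'$ with $b_1$ periodic, and
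\[
\partial_j\big(b_0(\psi)\partial_j\theta\big)=\partial_1\big[\partial_j(b_1(\psi)\partial_j\theta)\big]-\partial_j^2\big[b_1(\psi)\partial_1\theta\big].
\]
Both square brackets belong to $\caO_2$.
\end{proof}

The lemma controls $\partial_1u\,F(u)$, whereas the space $Y_\beta$ asks for $pF(u)$. We bridge the difference with the operator
\begin{equation}\label{e:J}
J(z)f=f+\kappa^{-1}p\,S\big[(\partial_1u-p)f\big].
\end{equation}
Let $b_2$ be a periodic primitive of $\kappa^{-1}p^2-1$. The operator
\[
\caB f=b_2Sf-S(b_2f)+\int_0^\ell(1-t/\ell)f(x_1+t,y)\rmd t
\]
is bounded on every $L^2_\beta$. Since $\partial_1S$ is a difference quotient over one period, it commutes with $b_2$, and we obtain $\partial_1\caB=\kappa^{-1}p^2S-1$. Consequently,
\begin{equation}\label{e:pJ}
p\,J(z)f=\partial_1u\,f+\partial_1\caB\big[(\partial_1u-p)f\big].
\end{equation}
The nonlinearity in our scheme is
\[
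\caN(z)=J(z)F(u[z])-A(p\theta+v).
\]

\subsection{Gain of localization in $\caN$}

Let $H^t_{\delta,\ul}$ be the space with norm $\sup_x\rho(x)^\delta\|\cdot\|_{H^t(B(x,1))}$, where balls are Euclidean, and set
\[
|z|_\delta=\sum_{[\alpha]\leq m}\|\partial^\alpha\theta\|_{H^{s+6}_{\delta+\min([\alpha],m-1),\ul}}+\|v\|_{H^{s+4}_{\delta+m-1,\ul}} .
\]
Lemma \ref{l:green} gives $|z_\alpha|_1<\infty$.

\begin{lemma}\label{l:emb}
If $\delta<\beta-m+1$, then $|z|_\delta\leq C\|z\|_{X_\beta}$.
\end{lemma}
\begin{proof}
Only $w=\partial^\alpha\theta$ with $[\alpha]<m$ needs an argument. Here $w\in L^2_{\beta'-1}$ and $\nabla w\in H^{s+5}_{\beta'}$, where $\beta'=\beta-m+[\alpha]+1$. Since $\rho$ is Lipschitz, it is comparable to $\rho(x)$ on the balls $B(x,2^l)$ with $2^l\leq c\rho(x)$. By Poincar\'e's inequality and $n\geq2$, the means of $w$ over two consecutive balls differ by $O(\rho(x)^{-\beta'})$. The mean over the largest ball is $O(\rho(x)^{1-n/2-\beta'})$. Hence $\|w\|_{H^{s+6}(B(x,1))}\leq C\rho(x)^{-\beta'}\log(2\rho(x))\|z\|_{X_\beta}$.
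\end{proof}

\begin{lemma}\label{l:N}
\begin{enumerate}
\item For $\beta\geq\beta_0$ and $\delta>0$, the map $\caN:X_\beta\cap\{|z|_\delta<\infty\}\to Y_{\beta+\delta}$ is real analytic, with $\caN(0)=0$ and $D\caN(0)=0$.
\item If $z\in X_{\beta_0}$ and $z'\in X_\beta$ with $\beta\geq\beta_0$, then $\caN(z+z')-\caN(z)\in Y_{\beta+1/4}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the superscript ``nl'' indicate that the part linear in $z$ has been removed, and let $w=(\partial_1u-p)F(u)$. Lemma \ref{l:struct}, its linearization at $z=0$, and \eqref{e:pJ} give
\[
\caN=F(u)^{\rm nl}+\kappa^{-1}pSw,\qquad p\,\caN=\sum_{0<[\alpha]\leq m}\partial^\alpha Z_\alpha^{\rm nl}+\partial_1\caB w .
\]
We have $b(\psi)=b(x_1)+\theta\int_0^1b'(x_1+t\theta)\rmd t$. The nonlinear part of an element of $\caO_j$ is therefore a sum of products of a coefficient with at least two \emph{members}, each of which is $\theta$ or a factor, of total order at least $j$. The same holds for $w$, with $j=m$. As $b$ extends holomorphically to a strip, the coefficients are analytic functions of $\theta$ in the Banach algebra $H^{s+2}_{0,\ul}$. For (i), it thus suffices to bound such a product, as a multilinear map, in $H^s_{\beta+\delta+j-m}$ for $m\leq j\leq2m-1$.

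On a unit ball, the $H^s$-norm of the product is bounded by the product of the local norms, because all members but one lie in $H^{s+2}$ and $s+2>n/2$. To sum over balls, designate a factor of highest order and measure it by $\|z\|_{X_\beta}$. Measure all other members by $|z|_\delta$. Each of these gains $\rho^{-\delta}$, and for $m=2$ each of them that is a factor gains a further $\rho^{-1}$. If the designated factor has order $m$, it carries the weight $\beta$, and for $j=3$ there is a second factor. Otherwise $m=2$, the designated factor carries the weight $\beta-1$, and there are at least $j-1$ other factors. In all cases the total weight is at least $\beta+\delta+j-m$.

The difference in (ii) is built from products of the same kind in which one member comes from $z'$; differences of coefficients supply a member $\theta'$. If this member is the designated one, we measure it in $X_\beta$ and the others by $|\cdot|_{1/4}$. If not, we measure it by $|z'|_{\beta-\beta_0+1/4}$ and the designated factor in $X_{\beta_0}$. All these norms are finite by Lemma \ref{l:emb}.
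\end{proof}

\subsection{Balanced forcings and their far fields}

\begin{proposition}\label{p:M}
Near $0\in H^s_\gamma$ there are analytic maps $h\mapsto f(h)\in Y^0_{\beta_1}$ and $h\mapsto M(h)\in\caP^*$, with $f(0)=0$ and
\begin{equation}\label{e:M}
M(h)q=\int pq\,h\rmd x+O(\|h\|^2|q|),
\end{equation}
such that a small pair $(h,f)\in H^s_\gamma\times Y^0_{\beta_0}$ solves $F(u[Kf])=h$ if and only if $M(h)=0$ and $f=f(h)$. In that case, $(\theta,v)=Kf(h)$ satisfies (ii) and (iii) of Theorem \ref{t:main}, with $h$ in place of $\veps g\circ\tau$ and $\|h\|$ in place of $\veps$ in the error terms.
\end{proposition}
\begin{proof}
\emph{Existence.} For small $z\in X_{\beta_0}$, the operator $J(z)$ is analytic in $z$ and close to the identity on $H^s_{\beta_0}$ and on $H^s_\gamma$. For $z=Kf$ we have $J(z)F(u)=f+\caN(z)$ by Proposition \ref{p:lin}. So $F(u)=h$ is equivalent to
\begin{equation}\label{e:fp}
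f=J(Kf)h-\caN(Kf).
\end{equation}
By Lemmas \ref{l:emb} and \ref{l:N}, the right-hand side is analytic with values in $Y_{\beta_0}$, and it equals $h$ up to quadratic terms. The implicit function theorem gives a locally unique solution $f(h)\in Y^0_{\beta_0}$ of
\begin{equation}\label{e:fp2}
f=\Pi\big(J(Kf)h-\caN(Kf)\big).
\end{equation}
The rest of \eqref{e:fp} is the equation $M(h)=0$, where $M(h)q=\big(p(Jh-\caN)\big)[q]$ is evaluated at $f(h)$. This gives \eqref{e:M}.

\emph{Leading order.} We bootstrap in \eqref{e:fp2}, noting that $Jh\in H^s_\gamma\subset Y_{\beta_1}$. Lemma \ref{l:N}(i) with $\delta=1/4$ shows that $f(h)$ is analytic in $Y_\beta$ for $\beta=\min(\beta_1,Q/2+\frac18)$. Suppose that this holds for some $\beta\in(Q/2,\beta_1]$. By Proposition \ref{p:lin} and Lemma \ref{l:emb}, $Kf$ is then analytic in $X_{\beta'}\cap\{|z|_\delta<\infty\}$ for all $\beta'<Q/2$ and $\delta<\min(1,\beta-m+1)$. So $f(h)$ is analytic in $Y_{\min(\beta_1,\beta'+\delta)}$. Since $Q/2-m+1\geq\frac12$, one step reaches $\min(\beta_1,Q/2+\frac12)$ and a second reaches $\beta_1$.

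If $M(h)=0$, then \eqref{e:fp} now gives $f(h)=h+O(\|h\|^2)$ in $Y_{\beta_1}$. Since $(E^*h)[x^\alpha]=\int H_\alpha h$ for $[\alpha]=m$, Proposition \ref{p:lin} yields the coefficients $c_\alpha$ and the remainder estimate, with leading term $\sum_{[\alpha]=m}c_\alpha z_\alpha$. This term differs from the explicit terms in \eqref{e:dip} by an element of $X_{\beta_1}$ that is linear in the $c_\alpha$. Indeed, Lemma \ref{l:green} lets us replace $\Gamma$ by $G$, and $(E_\alpha-e_\alpha/\alpha!)\partial^\alpha\Theta$ and its derivatives are $O(\rho^{-Q-1})$ by the mean value theorem.

\emph{All orders.} Suppose that $Kf=z^\sharp+z'$, where $z^\sharp\in X_{\beta_0}$ has the properties listed in Lemma \ref{l:exp} and $z'\in X_\beta$ with $\beta\geq\beta_1$. We have just shown this for $\beta=\beta_1$. Let $\beta'$ be admissible with $\beta<\beta'\leq\min(\beta+\frac14,\gamma-m)$. By \eqref{e:fp2} and Lemma \ref{l:N}(ii),
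\[
f=f^\sharp+f',\qquad f^\sharp=-\Pi\caN(z^\sharp),\qquad f'\in Y^0_{\beta'} .
\]
Then $f^\sharp=f-f'\in Y^0_{\beta_1}$, and $f^\sharp\in\caA$ by the closure properties of $\caA$. Apply Lemma \ref{l:exp} to $f^\sharp$ and Proposition \ref{p:lin} to $f'$. We obtain a decomposition of the same kind at the weight $\beta'$, with $Kf^\sharp+\sum c_\alpha(f')z_\alpha$ as the new $z^\sharp$. Finitely many steps reach any admissible weight up to $\gamma-m$. Truncating the expansion of $z^\sharp$ proves (iii), where the bounds on the degrees follow from \eqref{e:dip} and \eqref{e:deg}.
\end{proof}

By \eqref{e:M}, the set $\caM=\{M(h)=0\}$ of \emph{balanced forcings} is an analytic submanifold near $0$, of codimension $\dim\caP=\dim\Sigma$. We write $u_h=u[Kf(h)]$. By Lemma \ref{l:emb}, $u_h-u_*$ tends to zero at infinity and depends analytically on $h$ in the space of bounded $C^1$ functions with bounded gradient.

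\section{Selection of phase and orientation}\label{s:5}

\subsection{Force, torque, and energy}

\begin{lemma}\label{l:bal}
Let $h\in\caM$ and $u=u_h$. Then $\int h\,Lu\rmd x=0$ for $L=\partial_1$. If $m=2$, this also holds for $L=x_j\partial_1-(x_1-a)\partial_j$, for all $j\geq2$ and $a\in\R$.
\end{lemma}
\begin{proof}
The products estimated in Lemma \ref{l:N} show that $Z_\alpha\in L^2_{\beta_0+m-[\alpha]}$. Thus Lemma \ref{l:struct} represents $h\,\partial_1u\in L^1\cap N_{\beta_0}$ with no undifferentiated term, and its integral vanishes.

Let $m=2$. Let $\caI$ be the class of functions that are integrable on each slab $|x_1-t|\leq1$, with $L^1$-norms tending to zero as $|t|\to\infty$. It contains $\rho^{-n}$. It also contains $L^2_{\beta_1-1}$, since $2(\beta_1-1)>n-1$. By \eqref{e:dip}, it therefore contains $\rho^{-1}\theta$, $\caO_1$, and $\rho\,\caO_2$. Let $\widetilde T$ be $T$ minus its value for $u_*$. For $j,k\geq2$, we conclude that
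\[
\rho\widetilde T_{11},\quad T_{1k},\quad T_{j1},\quad P\partial_ju,\quad\rho^{-1}\widetilde T_{jk},\quad\rho^{-1}(P\partial_1u-P_*p)\ \in\ \caI .
\]
From \eqref{e:noether} and $T_{1j}-T_{j1}=\partial_j(P\partial_1u)-\partial_1(P\partial_ju)$, we obtain
\begin{align*}
h\,\partial_ju&=\partial_1T_{j1}+\sum_{k\geq2}\partial_k\widetilde T_{jk},\\
x_jh\,\partial_1u&=\partial_1\big(x_j\widetilde T_{11}+P\partial_ju\big)-T_{j1}+\sum_{k\geq2}\partial_k(x_jT_{1k})-\partial_j(P\partial_1u-P_*p).
\end{align*}
Integrate in $y$ against $\chi(0,y/R)$ and let $R\to\infty$. The $y$-derivatives drop out, as distributions in $x_1$, since they act on elements of $\rho\,\caI$. With $I_0=\int T_{j1}\rmd y$ and $I_1=\int(x_j\widetilde T_{11}+P\partial_ju)\rmd y$, we find
\[
I_0'=\int h\,\partial_ju\rmd y,\qquad\big(I_1-(x_1-a)I_0\big)'=\int h\,Lu\rmd y .
\]
Both $I_0$ and $I_1$ tend to zero in the mean over unit intervals. Since $|x|\leq C\rho^2$ and $\gamma-2>Q/2$, we have $(1+|x|)h\in L^1$. The first identity then gives $x_1I_0\to0$ as $|x_1|\to\infty$, and integrating the second proves the claim.
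\end{proof}

\begin{lemma}\label{l:W}
Near $0\in\caM$ there is an analytic function $W$ with $W(0)=0$ and $DW(h)\dot h=\int u_h\dot h\rmd x$ for $\dot h\in T_h\caM$. Let $\phi(x)=(\pm x_1+j\ell,\Omega'y)$, with $j\in\Z$, $|j|\leq2$, and $\Omega'$ orthogonal. Then, for small $h\in\caM$,
\[
h\circ\phi\in\caM,\qquad u_{h\circ\phi}=u_h\circ\phi,\qquad W(h\circ\phi)=W(h).
\]
\end{lemma}
\begin{proof}
By the Poincar\'e lemma, $W$ exists if the one-form $\int u_h\dot h$ is closed. Let $\dot h_1,\dot h_2\in T_h\caM$, and let $\dot u_i=p(\psi)\dot\theta_i+\dot v_i$ be the corresponding derivatives of $u_h$. Then $F'(u_h)\dot u_i=\dot h_i$, $\dot u_i\in H^4_{\beta_0-m}$, and, if $m=2$, $\nabla_y\dot u_i\in H^3_{\beta_0-1}$. We have
\[
\int\chi_R\,(\dot u_1\dot h_2-\dot u_2\dot h_1)\rmd x=\int\dot u_2\,\big[(1+\Delta)^2,\chi_R\big]\dot u_1\rmd x .
\]
The commutator is supported where $\rho\sim R$. Its coefficients are $O(R^{-m})$, except for the term $4\nabla_y\chi_R\cdot\nabla_y(1+\Delta)$ when $m=2$. Applied to $\dot u_1$, every term is therefore $O(R^{-\beta_0})$ in $L^2$. The right-hand side is $O(R^{m-2\beta_0})$, which tends to zero. So the form is closed.

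Composition with $\phi$ is bounded on $H^s_\gamma$ and $Y^0_{\beta_0}$, and commutes with $\caR$ and with convolution by $\Gamma$. It commutes with $E$ and $E^*$ up to the sign $\pm$, by the normalization of $e$. Hence $K(f\circ\phi)=(\pm\theta\circ\phi,v\circ\phi)$, and $u[K(f\circ\phi)]=u[Kf]\circ\phi$ since $u_*$ is even. The first two claims now follow from the uniqueness in Proposition \ref{p:M}. Finally, $W(h\circ\phi)$ and $W(h)$ have the same differential and vanish at $0$.
\end{proof}

\subsection{The reduced energy and the proof of Theorem \ref{t:main}}

We regard tangent vectors to $\Sigma$ as functions on $\R^n$. If $\tau$ is a frame for $\sigma$, then $T_\sigma\Sigma=\{(pq)\circ\tau^{-1}:q\in\caP\}$. We give $\Sigma$ the metric $(\xi,\eta)=\int\chi\xi\eta\rmd x$. The frames form a relatively compact set, and the assumption on $g$ makes $\tau\mapsto g\circ\tau\in H^s_\gamma$ of class $C^r$, with bounded derivatives.

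\paragraph{Reduction to a vector field.}
Given $\sigma$ and $\tau$, we seek $\xi\in T_\sigma\Sigma$ such that
\begin{equation}\label{e:h}
h:=(\veps g+\chi\xi)\circ\tau=\veps g\circ\tau+\chi(x_1-a,y)\,pq\ \in\ \caM .
\end{equation}
By \eqref{e:M}, this condition reads
\[
(\xi,\eta)+\veps\int g\,\eta\rmd x=O\big((\veps^2+|\xi|^2)|\eta|\big)\qquad\text{for all }\eta\in T_\sigma\Sigma .
\]
The implicit function theorem gives a unique small solution $q$. It is a smooth function of $\veps g\circ\tau$ and $a$, and it vanishes when $\veps g\circ\tau=0$. Two frames for $\sigma$ differ by a symmetry $\phi$ as in Lemma \ref{l:W}. Therefore $\xi=\xi_\veps(\sigma)$, $u_\sigma:=u_h\circ\tau^{-1}$, and $W(h)$ do not depend on the frame. We have
\[
F(u_\sigma)=\veps g+\chi\xi_\veps(\sigma),\qquad\text{and we define}\qquad\Sigma_\veps=\{\sigma\in\Sigma:\xi_\veps(\sigma)=0\}.
\]
For $\sigma\in\Sigma_\veps$, the function $u_\sigma$ is a stationary solution, and (ii) and (iii) follow from Proposition \ref{p:M}.

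The vector field $\xi_\veps/\veps$ extends to $\veps=0$ as a $C^r$ function of $(\sigma,\veps)$, with value $-\operatorname{grad}V$. Compactness of $\Sigma$ and the implicit function theorem give the statements on $\Sigma_\veps$ in (iv). The coefficients $c_\alpha$ and the remainder are analytic in $h=\veps g\circ\tau$, hence $C^r$ along a branch.

\paragraph{Variational structure.}
With $h$ as in \eqref{e:h}, define the $C^1$ function
\[
V_\veps(\sigma)=W(h)-\int\chi\,\xi_\veps(\sigma)\,u_\sigma\rmd x
\]
on $\Sigma$. Every $\eta\in T_\sigma\Sigma$ is realized by a path of frames in which we vary $a$ and, for $m=2$, compose $\Omega$ with rotations in the $(x_1,x_j)$-planes. Along this path, $\dot h=Lh+(\chi\dot\xi)\circ\tau$, where $L$ is a linear combination of the vector fields in Lemma \ref{l:bal}. These are divergence free, so that $\int u_hLh=-\int h\,Lu_h=0$. By Lemma \ref{l:W}, the terms containing $\dot\xi$ cancel, and
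\[
DV_\veps(\sigma)\eta=-\int\chi\,\xi\,\dot u_\sigma\rmd x .
\]
Now $u_\sigma=\sigma+(u_h-u_*)\circ\tau^{-1}$, with $h=O(\veps)$ and $\dot h=O(\veps|\eta|)$ in $H^s_\gamma$. Thus $\dot u_\sigma=\eta+O(\veps|\eta|)$ on $\operatorname{supp}\chi$. Choosing $\eta=\xi$ gives
\[
DV_\veps(\sigma)\xi=-(1+O(\veps))\,|\xi|^2 .
\]
For small $\veps$, every critical point of $V_\veps$ therefore belongs to $\Sigma_\veps$.

\paragraph{Counting critical points.}
If $m=1$, then $V_\veps$ has at least two critical points on the circle. Let $m=2$. The $n$ closed hypersurfaces $\{a=0\}$ and $\{\omega_j=0\}$, $2\leq j\leq n$, meet transversally in exactly one point of the closed $n$-manifold $\Sigma$. Their Poincar\'e duals in $H^1(\Sigma;\Z_2)$ thus have a nonzero cup product. By the Lusternik--Schnirelmann theorem \cite{Chang}, a $C^1$ function on a closed manifold with a nonzero product of $n$ classes of positive degree has at least $n+1$ critical points. This proves (i) and completes the proof of Theorem \ref{t:main}.\qed

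\begin{remark}[Smooth branches for $m=1$]\label{r:smooth}
Derivatives of $g$ enter only because we move $g$. For $m=1$ one can instead keep $g$ fixed and replace $u_*$ by $u_*(\cdot+a)$ throughout. Regard \eqref{e:fp2} as an equation for the pair $(f,pf)$ in the fixed space $H^s_\beta\times N_\beta$, with $E^*f$ given by \eqref{e:E}. The parameter $a$ then enters only through shifts of smooth periodic coefficients and of Bloch symbols. All maps in Proposition \ref{p:M} are thus smooth in $(a,h)$. In the original coordinates, the branches in (iv) are consequently $C^\infty$ in $\veps$, whatever the value of $r$.
\end{remark}

\section{Discussion}\label{s:6}

Pinned stripes exist because force and torque balance at the critical points of an energy on a compact manifold. Non-degeneracy is needed only to follow individual branches. The conservation law behind force balance also puts the nonlinearity in divergence form, and at the zigzag boundary the vanishing of transverse diffusion supplies the one additional derivative that the parabolic scaling requires.

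Several questions remain open. Our results are perturbative in $\veps$, and uniqueness is obtained only within the ansatz of Proposition \ref{p:M}. The expansion allows logarithms, and we have not determined at which order they first occur. We also make no claim about temporal stability, although $V_\veps$ is a natural starting point for the stability problem posed in \cite{SW}. Finally, the argument relies on the variational form of \eqref{e:sh}, and it would be interesting to know whether impurities select the orientation of zigzag-critical stripes in systems without an energy.

\end{document}
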